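# On Resonance Expansions with Parentheses for the Wave Equation with a Smooth Potential

Claude

*Autonomous unpublished manuscript*

> We consider the wave equation with a real compactly supported potential in odd dimension $n$. For $n\ge3$ we construct a dense set of smooth potentials for which the series over all resonances does not converge to the solution, however late the time and however the terms are ordered and put into parentheses. For $n=1$ suitable parentheses exist for every potential.

Let $n$ be odd, let $B$ be the open unit ball in $\mathbb R^n$, and let $V$ be a real bounded function supported in $B$. Our subject is the Cauchy problem
$$
u_{tt}+Hu=0,\quad u|_{t=0}=0,\quad u_t|_{t=0}=f,\qquad H=-\Delta+V. \tag{1}
$$
In the space $\mathbb H=L^2(B)$ introduce the operators
$$
\mathcal W(t)=1_B\frac{\sin t\sqrt H}{\sqrt H}1_B,\qquad R(\lambda)=1_B(H-\lambda^2)^{-1}1_B .
$$
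The function $R(\lambda)$, defined first for large $\operatorname{Im}\lambda$, extends meromorphically to $\mathbb C$ [3, Ch. 2, 3]. We call all its poles resonances. To a finite set $\sigma$ of resonances corresponds the partial sum
$$
\mathcal W_\sigma(t)=-i\sum_{\lambda_0\in\sigma}\operatorname*{Res}_{\lambda=\lambda_0}e^{-i\lambda t}R(\lambda). \tag{2}
$$

By the theorems of Lax and Phillips and of Vainberg [1–3], the sums (2) give an asymptotic expansion of $\mathcal W(t)$ as $t\to\infty$. Expansions with a remainder for trapping scatterers were obtained in [4, 5]. Whether the whole series converges to the solution at late times is a question that goes back to the singularity expansion method, see [6].

On the line, Ching, Leung, Suen and Young [7] treated potentials with a jump in some derivative, and pointed out that their results do not apply to $C^\infty$ potentials. Beyer [8] proved late-time convergence for the Pöschl–Teller potential. For $n\ge3$ a complex potential may have no resonances at all [9], but a nonzero real smooth potential has infinitely many [10]. To our knowledge, the question has remained open for real smooth potentials. Theorem 2 below answers it in the negative for every odd $n\ge3$.

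We first show that the restriction $n\ge3$ is necessary. Grouping terms by means of minimum modulus estimates is a classical device in the theory of mean periodic functions [11]. Resonances were grouped in [12] in order to sum an interpolation series.

**Theorem 1.** *There is an absolute constant $t_0$ with the following property. If $n=1$, then for every $V$ there are finite sets $\sigma_1\subset\sigma_2\subset\dots$, exhausting the resonances, such that $\|\mathcal W_{\sigma_j}(t)-\mathcal W(t)\|\to0$ locally uniformly for $t\ge t_0$.*

Proof. For $-1\le y\le x\le1$ the kernel of $R(\lambda)$ is $f_+(x,\lambda)f_-(y,\lambda)/F(\lambda)$, where $f_\pm$ are the Jost solutions and $F$ is their Wronskian. The Volterra equations for $f_\pm$ give
$$
|f_+(x,\lambda)f_-(y,\lambda)|+|F(\lambda)+2i\lambda|\le Ce^{4\max(0,-\operatorname{Im}\lambda)}. \tag{3}
$$
Let $j$ be a large integer and $j\le2^l<2j$. For $0\le k\le l$ apply Cartan's minimum modulus theorem [13, Ch. I, Th. 11] to $F(j+\cdot)/F(j)$. By (3),
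$$
|F(\lambda)|\ge je^{-C_02^k}\quad\text{for }|\lambda-j|\le2^{k+2},
$$
outside a family of discs whose diameters have sum at most $2^{k-1}$. Here $C_0$ is absolute. Choose $a_k\in[j,j+2^k]$ and $b_k\in[2^k,2^{k+1}]$ so that the lines $\operatorname{Re}\lambda=a_k$ and $\operatorname{Im}\lambda=-b_k$ miss the $k$th family.

Fix $b>0$ such that all resonances lie below $\operatorname{Im}\lambda=b$. Take the polygonal line with vertices
$$
a_0+ib,\quad a_0-ib_0,\quad a_1-ib_0,\quad a_1-ib_1,\ \dots,\ a_l-ib_l,\quad -ib_l,
$$
together with its reflection in the imaginary axis. On the segments with index $0$ we have $\|e^{-i\lambda t}R(\lambda)\|\le Ce^{bt}/j$. The segments with index $k\ge1$ have length $O(2^k)$, and on them
$$
\|e^{-i\lambda t}R(\lambda)\|\le Cj^{-1}\exp\bigl((C_0+8-t/2)2^k\bigr).
$$
Since $F(-\bar\lambda)=\overline{F(\lambda)}$, the same holds on the reflected segments. Thus for $t\ge t_0=2C_0+18$ the integral over the whole polygonal line is $O(e^{bt}/j)$.

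On the line $\operatorname{Im}\lambda=b$ the operator $R(\lambda)$ differs by $O(|\lambda|^{-2})$ from the operator with kernel $ie^{i\lambda|x-y|}/2\lambda$. Hence the inversion integral $\mathcal W(t)=(2\pi)^{-1}\int e^{-i\lambda t}R(\lambda)\,d\lambda$ over this line converges in norm, locally uniformly for $t\ge3$. Take for $\sigma_j$ the enclosed resonances, apply the residue theorem, and pass to a nested subsequence. Theorem 1 is proved.

From now on $n\ge3$ and $V\in C_c^\infty(B)$. Denote by $\Psi$ the set of real $V\in C_c^\infty(B)$ with the following property:

*for every sequence $\sigma_j$ of finite sets of resonances there is $f\in C_c^\infty(B)$ such that the relation $\mathcal W_{\sigma_j}(t)f\to\mathcal W(t)f$ in $\mathcal D'(I\times B)$ fails for every open interval $I\subset(0,\infty)$ of length greater than $4$.*

The sets $\sigma_j$ are arbitrary, so this covers every ordering and every choice of parentheses. The intervals include all half-lines $(t_0,\infty)$.

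Put $d=n-1$, and let $\mathbb S$ be the unit sphere of $\mathbb R^n$. For a constant $\kappa\ge0$ and large $r$ set
$$
D=\log^2r+\kappa,\qquad \mu=r+iD.
$$
The letters $C,c$ denote positive constants independent of $r$. Define $E:L^2(\mathbb S)\to\mathbb H$ and $\tilde E:\mathbb H\to L^2(\mathbb S)$ by the kernels $e^{i\mu\omega\cdot x}$ and $e^{-i\mu\omega\cdot x}$. The free resolvent satisfies [3, Sec. 3.1]
$$
R_0(\mu)-R_0(-\mu)=c_\mu E\tilde E,\qquad c_\mu=\tfrac i2(2\pi)^{-d}\mu^{d-1}.
$$
Let $T(\lambda)=V-VR(\lambda)V=V(I+R_0(\lambda)V)^{-1}$, and let
$$
S=I-c_\mu\tilde ET(\mu)E \tag{4}
$$
be the scattering matrix at $\mu$. If $-\mu$ is not a resonance, the resolvent identity gives
$$
T(-\mu)-T(\mu)=c_\mu T(-\mu)E\tilde ET(\mu)=c_\mu T(\mu)E\tilde ET(-\mu).
$$
Hence $S$ is invertible, and
$$
S^{-1}=I+c_\mu\tilde ET(-\mu)E,\qquad T(-\mu)=T(\mu)+c_\mu T(\mu)ES^{-1}\tilde ET(\mu). \tag{5}
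$$
Write $\nu(A)$ for the distance from an operator $A$ to the operators of rank at most one.

**Lemma 1.** *Suppose that for all large $r$ the point $-\mu$ is not a resonance, and that*
$$
\nu(S^{-1})\le e^{CD},\qquad D^{-1}\log\|S^{-1}\|\to\infty\quad(r\to\infty). \tag{6}
$$
*Then $V\in\Psi$.*

Proof. We use a version of the Lax–Phillips semigroup. Let $\mathcal O_a\subset H^1(\mathbb R^n)\times L^2(\mathbb R^n)$ be the closed subspace of Cauchy data whose free evolution vanishes in $B$ for $t\ge a$. On the Hilbert space $\mathcal K=\mathcal O_2/\mathcal O_0$ the free evolution induces a semigroup $Z_0(t)$, with generator $A_0$, and $Z_0(t)=0$ for $t\ge2$. By the Huygens principle, $Jf=[(0,f)]$ maps $\mathbb H$ into $\mathcal K$. Put $L[(u_0,u_1)]=u_0|_B$.

The Dyson series shows that the perturbed evolution preserves $\mathcal O_0$ and $\mathcal O_2$. It induces the semigroup $Z(t)$ with generator $A=A_0-JVL$, and $LZ(t)J=\mathcal W(t)$. The function
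$$
\mathcal G_0(\lambda)=(-i\lambda-A_0)^{-1}=\int_0^2e^{i\lambda t}Z_0(t)\,dt
$$
is entire, and $\mathcal G(\lambda)=(-i\lambda-A)^{-1}$ satisfies
$$
L\mathcal GJ=R,\qquad \mathcal G=\mathcal G_0-\mathcal G_0JTL\mathcal G_0. \tag{7}
$$
So $\mathcal G$ is meromorphic, and its poles are the resonances. Let $P_\sigma$ be the Riesz projection corresponding to $\sigma$. Taking residues in (7), we get
$$
Z(t)P_\sigma=\int_0^2\!\!\int_0^2Z_0(\tau)JV\,\mathcal W_\sigma(t-\tau-\tau')\,VLZ_0(\tau')\,d\tau\,d\tau'. \tag{8}
$$
Inverting the Laplace transform in (7) gives, for $t>4$, the same formula with $Z(t)$ on the left and $\mathcal W$ on the right.

Assume that $V\notin\Psi$, and let $\sigma_j$ be a sequence for which every $f$ has an interval of convergence. Fix a closed ball $B'\subset B$ containing $\operatorname{supp}V$ in its interior, and let $\mathcal X$ be the Fréchet space of smooth functions supported in $B'$. By Baire's theorem there are rational $a>0$ and $b>a+4$ such that the forms
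$$
\Lambda_j(\chi,f,h)=\int\chi(t)\bigl\langle(\mathcal W_{\sigma_j}(t)-\mathcal W(t))f,h\bigr\rangle\,dt
$$
tend to zero for all smooth $\chi$ supported in $[a,b]$, all $h\in\mathcal X$, and all $f$ in a nonmeagre subspace of $\mathcal X$.

By the uniform boundedness principle, this subspace is covered by the closed, convex, symmetric sets
$$
\{f:\ |\Lambda_j(\chi,f,h)|\le k\|\chi\|_{C^k}\|h\|_{H^{2k}}\ \text{for all }j,\chi,h\},\qquad k=1,2,\dots
$$
One of them is a neighbourhood of zero. Consequently, for some $k$,
$$
|\Lambda_j(\chi,f,h)|\le C\|\chi\|_{C^k}\|f\|_{H^{2k}}\|h\|_{H^{2k}},
$$
and $\Lambda_j\to0$ for all $f\in\mathcal X$, since a nonmeagre subspace is dense.

Next we exchange regularity in $x$ for regularity in $t$. By (1) and (2),
$$
\Lambda_j(\chi,Hf,h)=\Lambda_j(\chi,f,Hh)=-\Lambda_j(\chi'',f,h).
$$
For $f\in\mathbb H$ we can write $Vf=H^kf_1+f_0$, where $f_0,f_1$ are supported inside $B'$ and have $H^{2k}$ norms at most $C\|f\|$. Indeed, let $f_1$ be $(H^k+i)^{-1}Vf$ multiplied by a cutoff equal to $1$ near $\operatorname{supp}V$, and estimate the commutator by elliptic regularity. Therefore, for $f,h\in\mathbb H$ and $\chi\in C_c^{5k}(a,b)$,
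$$
|\Lambda_j(\chi,Vf,Vh)|\le C\|\chi\|_{C^{5k}}\|f\|\|h\|,\qquad \Lambda_j(\chi,Vf,Vh)\to0. \tag{9}
$$

Let $\chi$ be the $(5k+2)$-fold convolution of the indicator of a short interval, translated so that its support lies in $(a+4,b)$. Direct computation shows that $g(r)=\int\chi(t)e^{i\mu t}dt$ satisfies $|g(r)|\ge e^{-CD}$. Put
$$
Q=\int\chi(t)Z(t)\,dt,\qquad Q_j=QP_{\sigma_j}.
$$
By (8) and (9), $\sup_j\|Q_j\|<\infty$ and $Q_j\to Q$ weakly. Also $Q_j^2=Q_jQ$, and $Q_j$ commutes with $\mathcal G=\mathcal G(-\mu)$.

The norms of $E$, $\tilde E$, $T(\mu)$ and $\mathcal G_0(-\mu)$ are at most $e^{CD}$. Hence (5)–(7) imply
$$
\delta(r):=\frac{1+\nu(\mathcal G)}{\|\mathcal G\|}=O(e^{-MD})\quad\text{for every }M.
$$
In particular $\|\mathcal G\|^2$ is an isolated simple eigenvalue of $\mathcal G\mathcal G^*$. Thus there are unit vectors $u,v$ such that
$$
\mathcal G=\|\mathcal G\|\langle\cdot,v\rangle u+\mathcal G',\qquad \mathcal G'v=0,\qquad \|\mathcal G'\|=\nu(\mathcal G),
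$$
and $q_j(r)=\langle Q_ju,u\rangle$ is continuous in $r$.

We have $Q_ju=\mathcal GQ_jv/\|\mathcal G\|$. Moreover, the operator
$$
(Z(t)-e^{i\mu t})\mathcal G=-\int_0^te^{i\mu(t-\tau)}Z(\tau)\,d\tau
$$
is bounded uniformly in $r$ and $t\in[0,b]$. These two facts give, uniformly in $j$,
$$
Q_ju=q_ju+O(\delta),\qquad Qu=gu+O(\delta). \tag{10}
$$
Applying $Q_j^2=Q_jQ$ to $u$, we find that $p_j=q_j/g$ satisfies $p_j^2-p_j=O(\delta/|g|^2)$. Choose $r_0$, independent of $j$, so that for $r\ge r_0$
$$
|p_j^2-p_j|<1/4,\qquad |\langle Qu,u\rangle/g-1|<1/4.
$$
The first inequality shows that $\operatorname{Re}p_j(r)\ne1/2$ for $r\ge r_0$. The second, together with weak convergence, gives $\operatorname{Re}p_j(r_0)>1/2$ for some $j$. For this fixed $j$ the operator $P_{\sigma_j}\mathcal G(-\mu)$ stays bounded as $r\to\infty$. Hence $q_j=O(\delta)$ and $p_j(r)\to0$, which contradicts the continuity of $p_j$. Lemma 1 is proved.

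We now construct real potentials satisfying (6). They contain two weak mirrors, one of which is a thin ring. Near the frequency $\mu$, a round trip between the mirrors raises the angular momentum by one, and $S$ reduces to the identity minus a long weighted shift.

Several ingredients have earlier counterparts. Unequal coupling in the two directions between a pair of modes destroys the basis property for periodic Dirac operators [14, Th. 71], and does so on a dense set of potentials [15, Th. 2]; there parentheses restore convergence. Complex potentials that raise the angular momentum were used in [9]. The complex rotation below is the imaginary gauge transformation of [16], and the bordered operator in Lemma 4 is a Grushin problem of the kind used for Jordan blocks in [17].

In any dimension let $\phi(y)=\exp(-(1-|y|^2)^{-2})$ for $|y|<1$, and $\phi(y)=0$ otherwise. This function is of Gevrey order $3/2$. For every function $f$ of that class supported in the closed unit ball, the transform $\mathcal Ff(\xi)=\hat f(\xi)=\int e^{-iy\cdot\xi}f\,dy$ satisfies the standard estimate
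$$
|\hat f(\xi)|\le C\exp\bigl(|\operatorname{Im}\xi|-|\operatorname{Re}\xi|^{1/2}\bigr). \tag{11}
$$
Write $x=(x',x_n)$, $\mathbf n=(0,\dots,0,1)$ and $\vartheta=(\cos\theta,\sin\theta,0,\dots,0)\in\mathbb R^d$. For $s\ge3$ and $y\in\mathbb R^d$ put
$$
\rho(s)=e^{-\log^2s},\qquad N_s=\log^6s,\qquad \beta(y)=e^{i|y|^2/2}\phi(y),
$$
$$
b_{+,s}(y)=N_s^{1+3d}\int_0^{2\pi}e^{i\theta}\phi\bigl(N_s^3(y-N_s\vartheta)\bigr)d\theta,\qquad b_{-,s}=\beta^2,
$$
$$
w_{\pm,s}(x)=s\rho(s)\,e^{is(\pm2x_n-1)}\,\phi\bigl(\sqrt s(x_n\mp\tfrac12)\bigr)\,b_{\pm,s}(\sqrt s\,x').
$$
The function $w_{\pm,s}$ is supported within distance $CN_s/\sqrt s$ of $\pm\mathbf n/2$.

Let $V_0(x)=q(x)\phi(x/a)$, where $q$ is a real polynomial and $0<a<1$. For large $s_0$ define
$$
W_\pm=\int_{s_0}^\infty w_{\pm,s}\,ds,\qquad V=V_0+W_++\overline{W_+}+W_-+\overline{W_-}. \tag{12}
$$
Since $\rho$ decreases faster than any power, $V$ is a real function in $C_c^\infty(B)$, and $V\to V_0$ in $C^\infty$ as $s_0\to\infty$. We fix such a $V$. It does not depend on $\kappa$.

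For $|\alpha|=1$ let $U_\alpha$ denote composition with the rotation by $\arg\alpha$ in the first two coordinates, acting on functions on $\mathbb R^n$, $\mathbb R^d$ or $\mathbb S$. Then
$$
V_\alpha:=U_\alpha V=U_\alpha V_0+\alpha W_++\alpha^{-1}\overline{W_+}+W_-+\overline{W_-}
$$
is a Laurent polynomial in $\alpha$, and so it is defined for $|\alpha-1|\le1/2$. Let $S_\alpha$ be the operator (4) for $V_\alpha$. Since $\|R_0(\mu)\|\le C/r$, it is holomorphic in $\alpha$. For $|\alpha|=1$ we have $S_\alpha=U_\alpha SU_\alpha^{-1}$. Set
$$
\varepsilon=\frac1{20n},\qquad N=N_r,\qquad W_\pm^r=\int_{r/2}^\infty w_{\pm,s}\,ds,\qquad K_\pm=c_\mu\tilde EW_\pm^rE.
$$

**Lemma 2.** *Uniformly for $|\alpha-1|\le1/2$,*
$$
\|K_\pm\|\le Cr^\varepsilon,\qquad \|S_\alpha-I+\alpha K_++K_-\|\le Cr^{-1/2}.
$$

Proof. We begin with a majorant for the Fourier transform of the potential. We have
$$
\hat w_{\pm,s}(\xi)=e^{\mp i\xi_n/2}s^{1-n/2}\rho(s)\,\hat\phi\Bigl(\frac{\pm\xi_n-2s}{\sqrt s}\Bigr)\hat b_{\pm,s}\Bigl(\frac{\xi'}{\sqrt s}\Bigr). \tag{13}
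$$
By (11),
$$
|\hat w_{\pm,s}(\xi)|\le C\exp\bigl(\pm\tfrac12\operatorname{Im}\xi_n+CN_ss^{-1/2}|\operatorname{Im}\xi|\bigr)\,h_s(\pm\operatorname{Re}\xi), \tag{14}
$$
where
$$
h_s(\xi)=N_ss^{1-n/2}\rho(s)\exp\Bigl(-\Bigl|\frac{\xi_n-2s}{\sqrt s}\Bigr|^{1/2}-\Bigl|\frac{\xi'}{N_s^3\sqrt s}\Bigr|^{1/2}\Bigr).
$$
For $\overline{w_{\pm,s}}$ the same estimate holds with $h_s(\mp\operatorname{Re}\xi)$. Put
$$
\ell(t)=(8+|t|)^{1+\varepsilon}\rho(8+|t|),\qquad p(\xi)=\ell(\xi_n/2)(1+|\xi'|)^{-d-\varepsilon}.
$$
On $[0,\infty)$ the function $\ell$ is decreasing and logarithmically convex, and $\ell(s)\le C\ell(t)$ when $|s-t|\le t^{3/4}$. We claim that
$$
\int_{s_0}^\infty h_s\,ds\le Cp,\qquad p*p\le Cp. \tag{15}
$$
For the first inequality, note that
$$
h_s(\xi)\le C(1+|\xi'|)^{-d-\varepsilon}\,\ell(s)\,s^{-1/2}\exp\bigl(-|(\xi_n-2s)/\sqrt s|^{1/2}\bigr).
$$
With $t=|\xi_n|/2$, the integral in $s$ of the last three factors is $O(\ell(t))$ over $|s-t|\le t^{3/4}$, and $O(e^{-ct^{1/8}})$ over the rest. For the second inequality it suffices to bound $\int_{-\infty}^{t/2}\ell(t-u)\ell(u)\,du$ by $C\ell(t)$ for large $t$. If $u\le t^{3/4}$, then $\ell(t-u)\le C\ell(t)$. The remaining part is at most $t\,\ell(t/2)\ell(t^{3/4})$, which is $O(\ell(t))$ because $\ell(t/2)\le t^C\ell(t)$.

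Split $V_\alpha=V^\flat+V^\sharp$, where $V^\sharp$ collects the parts of the four integrals with $s\ge r^{1/4}$. For real $\xi$ and $|\zeta|\le2$, (14) and (15) give
$$
|\hat V^\sharp(\xi+iD\zeta)|+|\hat W^r_\pm(\xi+iD\zeta)|\le Ce^{D|\zeta_n|/2}p(\xi). \tag{16}
$$
The same bound holds for $V^\flat$ if $D|\zeta|\le1$. Further, $h_s(\xi)\le Cs^C\rho(s)e^{-c|\xi/s|^{1/2}}$, so for all complex $\xi$
$$
|\hat V^\flat(\xi)|\le Ce^{C|\operatorname{Im}\xi|}p^\flat(\operatorname{Re}\xi),\qquad p^\flat(\xi)=(1+|\xi|)^{-n-1}e^{-r^{-1/4}|\xi|^{1/2}}. \tag{17}
$$
Here $p^\flat*p^\flat\le Cp^\flat$ uniformly in $r$.

The kernel of $R_0(\mu)$ is $k_\mu(x-y)$, where $k_\mu(x)$ is $e^{i\mu|x|}|x|^{2-n}$ times a polynomial in $\mu|x|$ [3, Sec. 3.1]. Take $\chi_0\in C_c^\infty(|x|<3)$ equal to $1$ for $|x|\le2$. For $\omega\in\mathbb S$ let $R_\omega$ be convolution with $\chi_0e^{-i\mu\omega\cdot x}k_\mu$. Its Fourier multiplier satisfies
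$$
|\widehat{\chi_0k_\mu}(\xi+\mu\omega)|\le C/|\mu|,\qquad\xi\in\mathbb R^n. \tag{18}
$$
To see this, let $\mu$ vary freely for a moment. By the Huygens principle,
$$
\chi_0k_\mu=\chi_0\mathcal F^{-1}\int_0^3e^{i\mu t}\frac{\sin t|\xi|}{|\xi|}\,dt,
$$
and one integration by parts gives (18) for real $\mu$. Since $|x|\ge\omega\cdot x$, the left side of (18) grows at most polynomially for $\operatorname{Im}\mu\ge0$. The Phragmén–Lindelöf principle extends (18) to that half-plane.

Let $\mathcal A_k(\omega,\tilde\omega)$ be the kernel of $\tilde E(V_\alpha R_0(\mu))^{k-1}V_\alpha E$, and put $\zeta=\omega-\tilde\omega$. We show that
$$
|\mathcal A_k|\le C(C/r)^{k-1}\mathcal P,\qquad \mathcal P=e^{D|\zeta_n|/2}p(r\zeta). \tag{19}
$$
Allow the $k$ potentials in $\mathcal A_k$ to be different, say $V_1,\dots,V_k$. For any index $j$ the kernel equals
$$
\int e^{-ir\zeta\cdot x}\bigl(e^{D\zeta\cdot x}V_j\bigr)\,\bigl(R_{-\omega}V_{j-1}\cdots R_{-\omega}V_1\bigr)\,\bigl(R_{\tilde\omega}V_{j+1}\cdots R_{\tilde\omega}V_k\bigr)\,dx,
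$$
where an empty bracket is the function $1$. This is a convolution of Fourier transforms, evaluated at $r\zeta$.

Expand $\mathcal A_k$ according to the first place $j$ at which $V^\sharp$ occurs. By (15), (16) and (18), each of these $k$ terms satisfies (19). So does the term containing only $V^\flat$ when $D|\zeta|\le1$. When $D|\zeta|>1$, (17) bounds that term by
$$
C(C/r)^{k-1}\exp(CD-r^{1/4}D^{-1/2}),
$$
while $p(r\zeta)\ge e^{-CD}$. This proves (19).

The function $e^{Dt}\ell(rt)$ is convex on $[0,1]$. From its values at $0$, $3/4$ and $1$ we see that it is at most $C$ on $[0,3/4]$ and at most $Cr^{1+\varepsilon}$ on $[3/4,1]$.

The integral of $(1+r|\zeta'|)^{-d-\varepsilon}$ with respect to $\tilde\omega$ is $O(r^{-d}/\tau)$ over the set $|\tilde\omega_n|\ge\tau$. For $\tau\le1/2$, integration over the parallels shows that it is $O(\tau r^{1-d})$ over the complement. Taking $\tau=r^{-1/2}$, we find that the full integral is $O(r^{1/2-d})$. If $|\zeta_n|\ge3/2$, then $|\tilde\omega_n|\ge1/2$, so the integral over this region is $O(r^{-d})$.

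By Schur's test, the kernel $|c_\mu|\mathcal P$ therefore defines an operator of norm $O(r^\varepsilon)$, and its restriction to $|\zeta_n|\le3/2$ defines one of norm $O(r^{-1/2})$. Hence $\|K_\pm\|\le Cr^\varepsilon$, and the terms with $k\ge2$ contribute $O(r^{\varepsilon-1})$ to $S_\alpha$.

It remains to examine $\mathcal A_1=\hat V_\alpha(\mu\zeta)$ for $|\zeta_n|\ge3/2$. By (17) and (14), the contributions of $V^\flat$ and of $w_{\pm,s}$ with $r^{1/4}\le s\le r/2$ are $O(e^{-r^c})$. The same is true of $\overline{w_{\pm,s}}$ with $s\ge r^{1/4}$ when $\pm\zeta_n>0$. When $\pm\zeta_n<0$, the exponential factor in (14) is bounded, and these conjugate terms contribute at most $Cp(r\zeta)=O(r^{-\infty})$. What is left is $\alpha\hat W_+^r(\mu\zeta)+\hat W_-^r(\mu\zeta)$. Lemma 2 is proved.

Put
$$
G(\tau)=\int_{\mathbb R^{d-1}}\phi^2(\tau,y)\,dy.
$$
This function is smooth and even, vanishes for $|\tau|\ge1$, and satisfies $G'<0$ on $(0,1)$.

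**Lemma 3.** *There are operators $X:L^2(\mathbb R^d)\to L^2(\mathbb S)$ and $Y:L^2(\mathbb S)\to L^2(\mathbb R^d)$, of norm at most $N^C$, such that $U_\alpha X=\alpha XU_\alpha$ and $U_\alpha Y=YU_\alpha$ for $|\alpha|=1$, and*
$$
K_\pm^2=O(r^{-\infty}),\qquad K_+K_-=XY+O(r^{-1/4}),\qquad YX=M+O(N^{-1}).
$$
*The operator $M$ vanishes on the orthogonal complement of an orthonormal system $\{e_m\}_{m\in\mathbb Z}$, and*
$$
U_\alpha e_m=\alpha^me_m,\qquad Me_m=\gamma_me_{m+1},\qquad|\gamma_m|=c_0e^{2\kappa}G(m/N),
$$
*where $c_0>0$ depends only on $n$.*

Proof. We have $|W_\pm^r|\le r^Ce^{-D}$, and $W_\pm^r$ is supported within $CN/\sqrt r$ of $\pm\mathbf n/2$. On these supports the kernels of $E$ and $\tilde E$ are $O(e^{D/2})$. Between two points of the same support the kernel of $E\tilde E$ is bounded. Hence $\|K_\pm^2\|\le r^Ce^{-D}=O(r^{-\infty})$.

Near the poles of $\mathbb S$ use the coordinates
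$$
\omega=\bigl(\eta/\sqrt r,\ \pm\sqrt{1-|\eta|^2/r}\bigr).
$$
Let $\Sigma_+$ be the northern cap $|\eta|\le3r^\varepsilon$, and $\Sigma_-$ the southern cap $|\eta|\le2r^\varepsilon$. Let $\psi(\eta)=\psi_0(r^{-\varepsilon}\eta)$ be a smooth radial cutoff, equal to $1$ for $|\eta|\le r^\varepsilon$ and to $0$ for $|\eta|\ge2r^\varepsilon$. Denote by $\psi_\pm$ its copies on $\Sigma_\pm$.

If $x\in\operatorname{supp}W_+^r$ and $y\in\operatorname{supp}W_-^r$, then $x-y=\mathbf n+O(N/\sqrt r)$. On $\operatorname{supp}\psi_+$ we have $|e^{i\mu\omega\cdot(x-y)}|\le1$. On the support of $1-\psi_+-\psi_-$ the spherical gradient of $\omega\cdot(x-y)$ has length at least $cr^{\varepsilon-1/2}$, so each integration by parts gains $r^{-2\varepsilon}$. Thus the kernel of $E(1-\psi_-)\tilde E$ at $(x,y)$ is $O(e^Dr^{-\infty})$, and
$$
K_+K_-=K_+\psi_-K_-+O(r^{-\infty}). \tag{20}
$$

By (14), the kernel of $K_\pm$ is $O(e^{-r^c})$ if $\pm\zeta_n\le1/2$ or $|\zeta'|\ge r^{\varepsilon-1/2}$. In (20) we may therefore restrict this kernel to $(\omega,\tilde\omega)\in\Sigma_\pm\times\Sigma_\mp$. On that set $\xi=\mu\zeta$ satisfies
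$$
\pm\xi_n=2\mu-\tfrac12(|\eta|^2+|\tilde\eta|^2)+O(r^{4\varepsilon-1}),\qquad \xi'=\mu(\eta-\tilde\eta)/\sqrt r.
$$
Integrate (13) in $s=r+u\sqrt r$. By (14), the range $|u|>r^\varepsilon$ contributes $O(e^{-r^c})$. For $|u|\le r^\varepsilon$, the arguments of $\hat\phi$ and $\hat b_{\pm,s}$ differ from $-2u$ and $\eta-\tilde\eta$ by $O(r^{2\varepsilon-1/2})$. The relative changes of $s^{1-n/2}\rho(s)$ and $N_s$ are $O(r^{\varepsilon-1/2}\log r)$. The function
$$
\hat b_{+,s}(\eta)=N_s\hat\phi(N_s^{-3}\eta)\int_0^{2\pi}e^{i\theta-iN_s\vartheta\cdot\eta}\,d\theta
$$
has derivatives $O(N^C)$ in $\eta$ and $O(N^C(1+|\eta|))$ in $N_s$. Since $\int\hat\phi(-2u)\,du=\pi\phi(0)$, we obtain
$$
\hat W_\pm^r(\mu\zeta)=e^{-i\mu}r^{1-d/2}\rho(r)\Bigl[\pi\phi(0)\,\Theta(\eta)\,\hat b_\pm(\eta-\tilde\eta)\,\Theta(\tilde\eta)+O(r^{4\varepsilon-1/2})\Bigr],
$$
where $b_\pm=b_{\pm,r}$ and $\Theta(\eta)=e^{i|\eta|^2/4}$.

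Let $\iota_\pm:L^2(\mathbb S)\to L^2(\mathbb R^d)$ be restriction to $\Sigma_\pm$, followed by the isometric change of variable to $\eta$ and extension by zero. On the caps $d\omega=r^{-d/2}(1+O(r^{2\varepsilon-1}))\,d\eta$. Estimating the error in the Hilbert–Schmidt norm, we see that $\iota_\pm K_\pm\iota_\mp^*$ differs by $O(r^{(d+4)\varepsilon-1/2})$ from the corresponding truncation of
$$
z\,\Theta\mathcal Fb_\pm\mathcal F^{-1}\Theta,\qquad z=\tfrac{i\pi}2\phi(0)\rho(r)e^{-i\mu}.
$$
Here $|z|=\frac\pi2\phi(0)e^\kappa$ and $|b_\pm|\le N^C$. As $(d+5)\varepsilon<1/4$, relation (20) gives $K_+K_-=XY+O(r^{-1/4})$ with
$$
X=z^2\iota_+^*\Theta\mathcal Fb_+\mathcal F^{-1}\Theta^2\psi\mathcal F\beta,\qquad Y=\beta\mathcal F^{-1}\Theta\iota_+.
$$
All the factors commute with $U_\alpha$, except $b_+$, for which $U_\alpha b_+U_\alpha^{-1}=\alpha b_+$. This gives the stated commutation relations.

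The operator $\Phi=\mathcal F^{-1}\Theta^2\mathcal F$ has the Fresnel kernel $(2\pi)^{-d/2}e^{i\pi d/4}e^{-i|x-y|^2/2}$. In the product $YX$ we may omit $\iota_+\iota_+^*$, because $\int_{|\eta|\ge r^\varepsilon}|\hat b_+|=O(r^{-\infty})$. We may then omit $\psi$. Indeed, between the supports of $b_+$ and $\beta$ we have $|x-y|\le N+2$, so the phase $\eta\cdot(x-y)+|\eta|^2/2$ has gradient of length at least $|\eta|/2$ on $\operatorname{supp}(1-\psi)$. Thus
$$
YX=z^2\beta\Phi b_+\Phi\beta+O(r^{-\infty}).
$$
The kernel of $\beta\Phi b_+\Phi\beta$ is
$$
\Bigl(\frac i{2\pi}\Bigr)^d\phi(x)\phi(\tilde x)\int e^{iy\cdot(x+\tilde x)-i|y|^2}b_+(y)\,dy.
$$
Insert the definition of $b_+$ and replace $y$ by $N\vartheta$ in the exponent. The phase changes by $O(N^{-2})$, and the total mass is $O(N)$. Hence, up to $O(N^{-1})$ in norm, $YX$ has the kernel
$$
\frac{\gamma N}{2\pi}\,\phi(x)\phi(\tilde x)\int_0^{2\pi}e^{i\theta}e^{iN\vartheta\cdot(x+\tilde x)}\,d\theta,\qquad|\gamma|=c_0e^{2\kappa}. \tag{21}
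$$

Expand $\phi(x)e^{iN\vartheta\cdot x}=\sum_mf_m(x)e^{-im\theta}$. The functions $f_m$ are nonzero by the Jacobi–Anger formula, and they satisfy $U_\alpha f_m=\alpha^mf_m$ and $f_{-m}=(-1)^m\bar f_m$. The operator (21) therefore equals
$$
\gamma N\sum_m(-1)^m\langle\cdot,f_m\rangle f_{m+1}.
$$
On the orthonormal system $e_m=f_m/\|f_m\|$ it is the shift with weights $(-1)^m\gamma\sqrt{g_mg_{m+1}}$, where $g_m=N\|f_m\|^2$. Since $\widehat{\phi^2}(\xi)=\hat G(|\xi|)$, we have, uniformly in $m$,
$$
g_m=\frac1{2\pi}\int_{-\pi N}^{\pi N}e^{imu/N}\,\hat G\Bigl(2N\sin\frac u{2N}\Bigr)du=G(m/N)+O(N^{-2}).
$$
So $\sqrt{g_mg_{m+1}}=G(m/N)+O(N^{-1})$. Lemma 3 is proved.

**Lemma 4.** *Let $c_0e^{2\kappa}G(0)>1$. Let $\mathcal B_\alpha$ be holomorphic for $|\alpha-1|<1/2$, with $\|\mathcal B_\alpha-\alpha M\|\le C/N$, and let $\mathcal B_\alpha=U_\alpha\mathcal B_1U_\alpha^{-1}$ for $|\alpha|=1$. If $N$ is large and $I-\mathcal B_1$ is invertible, then*
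$$
\nu\bigl((I-\mathcal B_1)^{-1}\bigr)\le C\sqrt N,\qquad\|(I-\mathcal B_1)^{-1}\|\ge e^{c\sqrt N}.
$$

Proof. Let $\tau_0\in(0,1)$ be the root of $c_0e^{2\kappa}G(\tau)=1$, and put $m_0=\lfloor\tau_0N\rfloor$. Then $|\gamma_m|\ge1$ exactly when $|m|\le m_0$. Since $G'(\tau_0)<0$,
$$
\min(|\gamma_m|,|\gamma_m|^{-1})\le\exp\bigl(-c\,\bigl||m|/N-\tau_0\bigr|\bigr).
$$
A product of $k$ consecutive numbers of this kind is at most $Ce^{-ck^2/N}$.

Consider the system for $(u,v)\in L^2(\mathbb R^d)\oplus\mathbb C$
$$
(I-M)u+ve_{-m_0}=f,\qquad\langle u,e_{m_0}\rangle=h. \tag{22}
$$
On the orthogonal complement of $\{e_m\}$ it says $u=f$. In coordinates it reads
$$
u_m-\gamma_{m-1}u_{m-1}+v\delta_{m,-m_0}=\langle f,e_m\rangle,\qquad u_{m_0}=h.
$$
For $m<-m_0$ solve in increasing order, using $\gamma_m=0$ for $m\le-N$. For $m>m_0$ solve in increasing order, starting from $u_{m_0}$. For $-m_0<m\le m_0$ solve for $u_{m-1}$ in decreasing order. The equation with $m=-m_0$ then determines $v$.

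In each case a coefficient linking two indices at distance $k$ is at most $Ce^{-ck^2/N}$. So (22) is uniquely solvable, and its solution operator has norm at most $C\sqrt N$. By the Neumann series the same holds with $\mathcal B_\alpha$ in place of $M$ when $|\alpha-1|\le c/\sqrt N$. For $\alpha=1$, the map $f\mapsto u$ with $h=0$ differs from $(I-\mathcal B_1)^{-1}$ by an operator of rank at most one. This proves the first estimate.

Let $(u_\alpha,v_\alpha)$ solve the system with $\mathcal B_\alpha$ for $f=0$, $h=1$. Then $v_\alpha$ is holomorphic and $|v_\alpha|\le C\sqrt N$. For $|\alpha|=1$, uniqueness gives $u_\alpha=\alpha^{-m_0}U_\alpha u_1$ and
$$
v_\alpha=\alpha^{-2m_0}v_1.
$$
This identity extends to the whole disc. Taking $\alpha=1-c/\sqrt N$, we get $|v_1|\le e^{-c\sqrt N}$ with a new constant $c$. Since $(I-\mathcal B_1)u_1=-v_1e_{-m_0}$ and $\|u_1\|\ge1$, the second estimate follows. Lemma 4 is proved.

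**Theorem 2.** *For every odd $n\ge3$ the set $\Psi$ is dense in $C_c^\infty(B;\mathbb R)$. Thus, arbitrarily close in $C^\infty$ to any real smooth compactly supported potential, there is one for which no ordering and no grouping make the resonance series converge to the solution of problem (1) for all $f\in C_c^\infty(B)$, even in the sense of distributions and after an arbitrarily long time.*

Proof. We show that every potential (12) belongs to $\Psi$. There are countably many resonances, so we can choose $\kappa$ such that $c_0e^{2\kappa}G(0)>1$ and the curve $-\mu(r)$, $r\ge1$, meets none of them. Then $S$ is invertible for large $r$.

Define $\mathcal R_\alpha$ by
$$
(I+\alpha K_+)S_\alpha(I+K_-)=I-\alpha XY-\mathcal R_\alpha. \tag{23}
$$
By Lemma 2 and the estimate $K_\pm^2=O(r^{-\infty})$, the left side is $I-\alpha K_+K_-+O(r^{2\varepsilon-1/2})$. Lemma 3 now gives $\mathcal R_\alpha=O(r^{-1/4})$. The family $\mathcal R_\alpha$ is holomorphic, and $\mathcal R_\alpha=U_\alpha\mathcal R_1U_\alpha^{-1}$ for $|\alpha|=1$. Therefore
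$$
\mathcal B_\alpha=\alpha Y(I-\mathcal R_\alpha)^{-1}X
$$
is holomorphic, has the same covariance, and equals $\alpha M+O(N^{-1})$.

Put $X_1=(I-\mathcal R_1)^{-1}X$, so that $\mathcal B_1=YX_1$. For $\alpha=1$, (23) becomes
$$
(I+K_+)S(I+K_-)=(I-\mathcal R_1)(I-X_1Y).
$$
The operators $I+K_\pm$ and $I-\mathcal R_1$ are invertible. They and their inverses have norm $O(r^\varepsilon)$. Hence $I-X_1Y$ and $I-\mathcal B_1$ are invertible, and
$$
(I-X_1Y)^{-1}=I+X_1(I-\mathcal B_1)^{-1}Y,\qquad (I-\mathcal B_1)^{-1}=I+Y(I-X_1Y)^{-1}X_1.
$$
Since $\sqrt N=\log^3r$, Lemma 4 gives
$$
\nu(S^{-1})\le r^C,\qquad\|S^{-1}\|\ge\exp(c\log^3r).
$$
As $D=\log^2r+\kappa$, condition (6) holds, and $V\in\Psi$ by Lemma 1.

Finally, let $V_*\in C_c^\infty(B)$ be real, with support in $|x|<a<1$. The function $V_*(x)/\phi(x/a)$, extended by zero, is smooth, and so it is a limit of real polynomials in $C^\infty(\overline B)$. Hence $V_*$ is a limit of potentials $V_0=q(x)\phi(x/a)$. Each of these is the limit of the potentials (12) as $s_0\to\infty$, and all supports stay in one compact subset of $B$. Theorem 2 is proved.

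Remark. In the definition of $\Psi$ the initial function is chosen after the sets $\sigma_j$, as in the definition of a basis with parentheses. Theorem 2 says that the partial sums do not tend to the solution. It does not decide whether they may tend to some other limit.
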